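\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\res}{res}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\RR}{\mathrm{RR}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fw}{\mathfrak{w}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\Sy}{\mathfrak{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ext}{{\textstyle\bigwedge}}

\begin{document}
\title[An integral local Riemann--Roch theorem]{Tate's higher cocycle and an integral local Riemann--Roch theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
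\subjclass[2020]{Primary 17B56; Secondary 14C40, 17B66, 52B20}

\begin{abstract}
We give a closed formula for the Tate--Beilinson Lie $(n+1)$-cocycle which is valid on all cycles and over any commutative ring. We then compute its restriction to vector fields and matrix-valued functions in $n$ variables. After multiplication by the Todd denominator $T_{n+1}$ it is cohomologous to the residue of $\mathrm{Td}\cdot\mathrm{ch}$. This holds over the integers, and no smaller multiplier works. The resulting higher Virasoro class is non-zero in every dimension and every characteristic.
\end{abstract}
\maketitle

Generalizing Tate's residue \cite{Tate}, Beilinson \cite{Bei} attached a map $H_{n+1}(\fg,k)\to k$ to an algebra $A$ with ideals $I_1^\pm,\dots,I_n^\pm$ and a trace $\tau$, where $\fg$ is the Lie algebra of $A$. For $n=1$ it produces the Heisenberg, affine and Virasoro central extensions. The main theorem of Braunling \cite{Br1} computes this map under two restrictions: $A$ must contain suitable commuting idempotents, and the cycle must lift along $H_n(\fg,\fg)\to H_{n+1}(\fg,k)$. The Virasoro case for $n>1$ is not treated there.

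We start by removing both restrictions. Throughout, $k$ is a commutative ring and $n\geq1$.

\begin{theorem}\label{thm:formula}
Let $(A,(I_i^\pm),\tau)$ be an $n$-fold cubically decomposed algebra over $k$ (Def.~\ref{def:cubical}). Pick any $P_i^\pm\in I_i^\pm$ with $P_i^++P_i^-=1$, and put
\[
Q_0:=P_1^-\cdots P_n^-,\qquad Q_i:=P_i^+P_{i+1}^-\cdots P_n^-\quad(1\le i\le n).
\]
Then
\[
\phi(f_0\wedge\dots\wedge f_n):=\sum_{\pi\in\Sy_{n+1}}\sum_{\sigma\in\Sy_n}\sgn(\pi)\sgn(\sigma)\,
\tau\big(Q_0f_{\pi(0)}Q_{\sigma(1)}f_{\pi(1)}\cdots Q_{\sigma(n)}f_{\pi(n)}\big)
\]
is a Lie cocycle, and it induces Beilinson's map on all of $H_{n+1}(\fg,k)$.
\end{theorem}

The proof is in \S\ref{sec:formula}. The $P_i^\pm$ need not be idempotent and need not commute. Our normalization of Beilinson's map (\S\ref{sec:MV}) agrees with that of \cite{Br1} up to a sign depending only on $n$.

Our main result identifies this class on differential operators. Let $R$ be either $k[t_1^{\pm1},\dots,t_n^{\pm1}]$ or $k((t_1))\cdots((t_n))$. Write $\theta_i:=t_i\,\partial/\partial t_i$ and
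\[
\fw:=R\theta_1\oplus\dots\oplus R\theta_n,\qquad \fa:=\fw\ltimes\gl_r(R)\qquad(r\geq1).
\]
The Lie algebra $\fa$ acts on $R^r$, and so lies in a cubically decomposed algebra of infinite matrices with standard projectors $P_i^\pm$ (\S\ref{sec:matrices}). Thus $\phi$ restricts to $\fa$. For $X=\sum g_i\theta_i+M$ let
\[
\Theta(X):=-(\theta_jg_i)_{i,j},\qquad N(X):=(\Theta(X),M)\in\gl_n(R)\oplus\gl_r(R).
\]
If $S$ is a homogeneous polynomial of degree $n+1$ on $\gl_n\oplus\gl_r$, let $\widetilde S(N_0,\dots,N_n)$ be the coefficient of $\lambda_0\cdots\lambda_n$ in $S(\sum\lambda_iN_i)$, and define
\[
\phi_S(X_0\wedge\dots\wedge X_n):=\res\widetilde S\big(N(X_0),\mathrm dN(X_1),\dots,\mathrm dN(X_n)\big).
\]
In other words, if $N(X_i)=t^{a_i}N_i$ with $a_i\in\Z^n$ and $N_i$ constant, the value is $\det(a_1,\dots,a_n)\widetilde S(N_0,\dots,N_n)$ when $\sum a_i=0$, and is zero otherwise. Finally, set
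\[
\RR(\Theta,M):=\Big[\det\Big(\frac{\Theta}{1-e^{-\Theta}}\Big)\tr e^M\Big]_{\deg n+1},\qquad
T_m:=\prod_{p\text{ prime}}p^{\lfloor m/(p-1)\rfloor}.
\]
The $T_m=2,12,24,720,\dots$ are the denominators of the Todd polynomials, and $T_{n+1}\RR$ has integer coefficients.

\begin{theorem}[Main Theorem]\label{thm:main}
Put $T:=T_{n+1}$.
\begin{enumerate}
\item For every commutative ring $k$, the cochain $\phi_{T\cdot\RR}$ is a cocycle and
\[
T\cdot[\phi]=[\phi_{T\cdot\RR}]\qquad\text{in }H^{n+1}(\fa,k).
\]
In particular, $[\phi]=[\phi_{\RR}]$ if $k$ is a field of characteristic $0$ or $p>n+2$.
\item The multiplier is optimal for every $n$. Let $R=\Z[t_1^{\pm1},\dots,t_n^{\pm1}]$ and $r=1$. If $T'$ is an integer such that $T'(\phi-\phi_{\RR})$ is the coboundary of an integer-valued cochain, then $T$ divides $T'$.
\end{enumerate}
\end{theorem}

This is proved in \S\ref{sec:main}. In the remaining characteristics $p\le n+2$, where the Todd denominator is not invertible, the class still does not disappear:

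\begin{theorem}\label{thm:virasoro}
Let $r=1$. There is an explicit Lie cycle of vector fields, defined over $\Z$, on which $\phi$ takes the value $(-1)^n$. Hence the class of $\phi$ in $H^{n+1}(\fw,k)$ is non-zero for every $n\ge1$ and every ring $k\neq0$.
\end{theorem}

For $n=1$ this is the Virasoro class. The proof is in \S\ref{sec:virasoro}. In \S\ref{sec:multiloop} we determine the pullback to multiloop algebras. For a simple Lie algebra in characteristic zero, embedded by its adjoint representation as in \cite{Br1}, it is non-zero exactly when $n$ is odd.\medskip

Several earlier results are close to these. Braunling \cite{Br2} relates Beilinson's map to connecting maps in Hochschild and cyclic homology, assuming local units; see also \cite{BW}. Antisymmetrized traces over a partition into $n+1$ regions go back to Roe \cite{Roe} and Kitaev \cite{Kit}. Ludewig and Thiang \cite{LT} study them in all dimensions for operators on metric spaces, using the same partition of $\R^n$ and Mayer--Vietoris sequences. So the shape of the expression in Thm.~\ref{thm:formula} is known, and our contribution there is its identification with Beilinson's map in full generality.

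Local Riemann--Roch theorems in Lie algebra cohomology are classical for $n=1$ \cite{BS}, where Osipov \cite{Osi} has a group version over $\mathbf Q$-algebras. For the formal disc they are due to Feigin and Tsygan \cite{FT}. For the punctured $n$-disc, Faonte, Hennion and Kapranov \cite{FHK} treated the current algebra. Gui and Williams \cite{GW2,GW} have recently obtained the formula $\mathrm{Td}\cdot\mathrm{ch}$ for the derived version of $\fa$ in all dimensions, together with non-triviality, over the complex numbers. The characteristic zero cases of Thms.~\ref{thm:main} and \ref{thm:virasoro} are the counterparts of their results for Beilinson's class. We know of no earlier integral or positive characteristic version of this formula for $n\ge2$. The global model for an integral statement is the theorem of Pappas \cite{Pap} on Chow groups in characteristic zero, which involves the same numbers $T_m$.\medskip

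The proof of Thm.~\ref{thm:main} turns a Lie chain into a sum of lattice simplices with polynomial weights. On such a sum, $\phi$ is a weighted count and $\phi_{\RR}$ is a weighted volume. The volume is evaluated by integrals of Bernoulli functions over configurations on a circle, a technique taken from Feigin, Felder and Shoikhet \cite{FFS}. The step that yields the exact denominator is Prop.~\ref{prop:key}, on periodic piecewise polynomial functions. It is modelled on Adams' integrality theorem \cite{Ada}, and it uses iterated jumps in the manner of Hadwiger's flag invariants \cite{Had}.

\subsection*{What is left out}
We do not compare Beilinson's class with the Tate class of the derived punctured disc used in \cite{FHK,GW}. Nor do we compute the whole group $H^{n+1}(\fa,k)$, or treat loop groups. The primitive constructed in the proof of Thm.~\ref{thm:main} depends on the choice of a splitting.

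\section{Framework}\label{sec:framework}

The Chevalley--Eilenberg complex $\ext^\bullet\fg$ of a Lie algebra over $k$ has differential
\[
\delta(f_0\wedge\dots\wedge f_m)=\sum_{i<j}(-1)^{i+j}[f_i,f_j]\wedge f_0\wedge\dots\widehat{f_i}\dots\widehat{f_j}\dots\wedge f_m .
\]
Cochains are $k$-linear forms on it. We discard the term of degree zero. For an ideal $J$, let $CE(J)$ be the subcomplex spanned by wedges having at least one factor in $J$. Given ideals $I_1^\pm,\dots,I_n^\pm$, put
\[
K_0:=CE(\fg),\qquad K_{j-1}^\pm:=K_{j-1}\cap CE(I_j^\pm),\qquad K_j:=K_{j-1}^+\cap K_{j-1}^-.
\]
The degree one part of $K_n$ is $I_{\tr}:=\bigcap_i(I_i^+\cap I_i^-)$.

\begin{definition}[after \cite{Bei,Br1}]\label{def:cubical}
An \emph{$n$-fold cubically decomposed algebra} consists of a unital associative $k$-algebra $A$, with Lie algebra $\fg$, two-sided ideals $I_i^\pm$ with $I_i^++I_i^-=A$ for $1\le i\le n$, and a linear map $\tau:I_{\tr}\to k$ vanishing on $\delta((K_n)_2)$.
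\end{definition}

\begin{remark}
The condition on $\tau$ says that it is a functional on $H_1(K_n)$, which Beilinson's construction requires. In \cite{Br1} this group is identified with $I_{\tr}/[I_{\tr},A]$, but in general it is a proper quotient of the latter. For example, take $A=k\langle x,y\rangle$, $I_1^+=I_2^+=A$, $I_1^-=(x)$ and $I_2^-=(y)$. Then $x\wedge y\in K_2$, while $[x,y]\notin[I_{\tr},A]$ for reasons of degree. We therefore verify the condition for the algebras that we use.
\end{remark}

\subsection{Matrices for iterated Laurent series}\label{sec:matrices}
For an algebra $B$, let $\widehat E(B)$ be the algebra of matrices $(f_{ij})_{i,j\in\Z}$ over $B$ such that $j-i$ is bounded above on the non-zero entries. Each entry of a product is then a finite sum. The matrices with $f_{ij}=0$ for $i\ll0$ form an ideal $I^+$, and those with $f_{ij}=0$ for $j\gg0$ form an ideal $I^-$. Let
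\[
A:=\widehat E^{\,n}(M_r(k)),
\]
and let $I_i^\pm$ be obtained by using $I^\pm$ in place of the $i$-th $\widehat E$, counted from the inside. This algebra contains the algebra of iterated band matrices of \cite{Br1}.

Put $L:=\Z^n$. An element $f\in A$ has entries $f(x,y)\in M_r(k)$ for $x,y\in L$. It lies in $I_i^+$ (resp.\ $I_i^-$) if, for each fixed choice of the $x_j,y_j$ with $j>i$, the entries vanish for $x_i\ll0$ (resp.\ $y_i\gg0$). We let $P_i^+$ be the diagonal projector onto $x_i\ge0$, and $P_i^-:=1-P_i^+$. For $f\in I_{\tr}$, descending induction on $i$ shows that only finitely many $f(x,x)$ are non-zero. Put $\tau(f):=\sum_x\tr f(x,x)$.

\begin{lemma}
These data form a cubically decomposed algebra.
\end{lemma}

\begin{proof}
We have $P_i^\pm\in I_i^\pm$, so $I_i^++I_i^-=A$. Define $\kappa_z:L\times L\to k$, linearly in $z\in\ext^2\fg$, by
\[
\kappa_{f\wedge g}(x,y):=\tr\big(f(x,y)g(y,x)-g(x,y)f(y,x)\big).
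\]
It is antisymmetric, it vanishes on the diagonal, and $\tr(\delta z)(x,x)=-\sum_y\kappa_z(x,y)$. So it is enough to show that $\kappa_z$ has finite support when $z\in K_n$. Fix the $x_j,y_j$ with $j>i$. On the support, $|x_i-y_i|$ is then bounded. Moreover $x_i$ is bounded below since $z\in CE(I_i^+)$, and above since $z\in CE(I_i^-)$. Descending induction on $i$ finishes the proof.
\end{proof}

Let $G$ be a matrix of polynomials in $n$ variables. The operator $t^aG(\theta)$ sends $t^x\xi$ to $t^{x+a}G(x)\xi$; we call $a$ its \emph{weight}. Sending $\sum_at^aG_a(\theta)$ to the matrix $(G_{x-y}(y))_{x,y}$ embeds $\fa$ into $\fg$, for either choice of $R$.

\section{Beilinson's map}\label{sec:MV}

\begin{lemma}
For $1\le j\le n$ there is an exact sequence
\[
0\longrightarrow K_j\xrightarrow{\;w\mapsto(-w,w)\;}K_{j-1}^+\oplus K_{j-1}^-\xrightarrow{\;+\;}K_{j-1}\longrightarrow0 .
\]
\end{lemma}

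\begin{proof}
Only surjectivity needs an argument. Given $z\in K_{j-1}$, let $z^-$ be obtained by multiplying every wedge factor on the left by $P_j^-$. This operation preserves $CE(J)$ for each two-sided ideal $J$. Also $z^-\in CE(I_j^-)$, and $z-z^-\in CE(I_j^+)$ because $P_j^-\equiv1$ modulo $I_j^+$.
\end{proof}

The connecting map $\partial_j:H_m(K_{j-1})\to H_{m-1}(K_j)$ sends $[z^++z^-]$ to $[\delta z^-]$. We call
\[
\tau\circ\partial_n\circ\dots\circ\partial_1:H_{n+1}(\fg,k)\longrightarrow k
\]
\emph{Beilinson's map}. It involves no choices.

\begin{lemma}
Over a field, this is the map $\res_*$ of \cite[\S5]{Br1}, up to a sign depending only on $n$.
\end{lemma}

\begin{proof}
That map is defined by an exact complex of complexes $\mathsf T^{n+1}\to\dots\to\mathsf T^0=CE(\fg)$. An element $y\in\mathsf T^j$, $j\ge1$, has one component $y_s$ for each word $s\in\{+,-,0\}^n$ with $j-1$ zeros. This component lies in $CE(I_i^{s_i})$ if $s_i\ne0$, and in both $CE(I_i^+)$ and $CE(I_i^-)$ if $s_i=0$. The differential is $\partial y=\sum_s s_1\cdots s_n\,y_s$ on $\mathsf T^1$, and otherwise
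\[
(\partial y)_s=\sum_{i:\,s_i\neq0}(-1)^{\#\{l>i\,:\,s_l=0\}}\,y_{s_1\dots s_{i-1}0s_{i+1}\dots s_n}.
\]
Inverting the last differential of the spectral sequence means solving $z=\partial y_1$ and $\delta y_j=\partial y_{j+1}$ with $y_j\in\mathsf T^j$. Up to a universal sign, $\res_*(z)=\tau(y_{n+1})$. For $j\le n$ put
\[
y_j^\pm:=\sum_{s_{j+1},\dots,s_n\in\{\pm\}}s_{j+1}\cdots s_n\,(y_j)_{0\dots0\,\pm\,s_{j+1}\dots s_n}\in K_{j-1}^\pm,\qquad z_{j-1}:=y_j^+-y_j^-,
\]
and put $z_n:=y_{n+1}$. Then $z_0=z$. Insert the formula for $\partial y_{j+1}$ into $\delta y_j^\pm$. The terms with $i>j$ do not depend on $s_i$, so they cancel, and the terms with $i=j$ give $\delta y_j^\pm=z_j$. Hence $\partial_j[z_{j-1}]=-[z_j]$, and $\tau(y_{n+1})=(-1)^n\tau\partial_n\cdots\partial_1[z]$.
\end{proof}

\section{The closed formula}\label{sec:formula}

For $y_0,\dots,y_m\in A$ define a linear map $\ext^{m+1}\fg\to A$ by
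\[
\{y_0,\dots,y_m\}(f_0\wedge\dots\wedge f_m):=\sum_{\pi\in\Sy_{m+1}}\sgn(\pi)\,y_0f_{\pi(0)}y_1f_{\pi(1)}\cdots y_mf_{\pi(m)}.
\]
Moving $f_a,f_b$ to the front of a wedge costs the sign $(-1)^{a+b-1}$, and moving their bracket from there to position $i$ costs $(-1)^i$. Therefore
\begin{equation}\label{eq:leibniz}
\{y_0,\dots,y_m\}\circ\delta=\sum_{i=0}^m(-1)^{i+1}\{y_0,\dots,y_i,1,y_{i+1},\dots,y_m\}.
\end{equation}
Call $(y_0,\dots,y_m)$ \emph{admissible} for a chain $z$ if each of the $2n$ ideals $J=I_i^\pm$ either contains one of the $y_l$ or satisfies $z\in CE(J)$. In that case, for $z$ of degree $m+1$, we have $\{y_0,\dots,y_m\}(z)\in I_{\tr}$, and we set
\[
\langle y_0,\dots,y_m\rangle(z):=\sum_{\sigma\in\Sy_m}\sgn(\sigma)\,\tau\big(\{y_0,y_{\sigma(1)},\dots,y_{\sigma(m)}\}(z)\big).
\]

\begin{lemma}\label{lem:bracket}
Let $(y_0,\dots,y_m)$ be admissible for $z$.
\begin{enumerate}
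\item If $z$ has degree $m+1$, then $\langle y_0,\dots,y_m\rangle(z)$ is antisymmetric in $y_0,\dots,y_m$, and it vanishes if two of them are equal.
\item If $z$ has degree $m+2$, then $\langle y_0,\dots,y_m\rangle(\delta z)=\langle1,y_0,\dots,y_m\rangle(z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{(1)} We may assume $m\ge1$. The linear map
\[
f_0\wedge\dots\wedge f_m\longmapsto\sum_\pi\sgn(\pi)\,(y_0f_{\pi(0)})\wedge(y_1f_{\pi(1)}\cdots y_mf_{\pi(m)})
\]
sends $z$ into $(K_n)_2$, by admissibility. Applying $\tau\delta$ gives
\[
\tau\{y_0,y_1,\dots,y_m\}(z)=(-1)^m\tau\{y_1,\dots,y_m,y_0\}(z).
\]
So $\sgn(\sigma)\,\tau\{y_{\sigma(0)},\dots,y_{\sigma(m)}\}(z)$ depends only on the cyclic order defined by $\sigma\in\Sy_{m+1}$. The bracket $\langle y_0,\dots,y_m\rangle(z)$ is the sum of these quantities over all cyclic orders, hence is antisymmetric. If $m\geq2$, two equal entries can be moved to positions $1$ and $2$, and then the terms cancel in pairs. If $m=1$, the map $f\wedge g\mapsto yf\wedge yg$ sends $z$ to some $z'\in(K_n)_2$, and $\langle y,y\rangle(z)=-\tau\delta z'=0$.

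\textbf{(2)} By eq.~\ref{eq:leibniz} the left side equals $-\langle y_0,1,y_1,\dots,y_m\rangle(z)$. Now use (1).
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:formula}]
Put $U_j:=Q_0+\dots+Q_j=P_{j+1}^-\cdots P_n^-$, so that $U_n=1$. We have $Q_j\in I_j^+$ for $j\ge1$, and $Q_j,U_j\in I_i^-$ for $i>j$. Thus
\[
\phi_j:=\langle U_j,Q_{j+1},\dots,Q_n\rangle
\]
is defined on the degree $n-j+1$ part of $K_j$, with $\phi_0=\phi$ and $\phi_n=\tau$. By Lemma~\ref{lem:bracket},
\[
\phi(\delta z)=\langle1,Q_0,\dots,Q_n\rangle(z)=\sum_i\langle Q_i,Q_0,\dots,Q_n\rangle(z)=0 .
\]
So $\phi$ is a cocycle.

Now let $z=z^++z^-$ be a cycle of degree $n-j+2$ in $K_{j-1}$, with $z^\pm\in K_{j-1}^\pm$, and let $w:=\delta z^-=-\delta z^+\in K_j$. The tuple $(U_{j-1},Q_{j+1},\dots,Q_n)$ is admissible for $z^+$, and $(Q_j,\dots,Q_n)$ is admissible for $z^-$. Using Lemma~\ref{lem:bracket} and $1=U_{j-1}+Q_j+\dots+Q_n$, we get
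\begin{align*}
\langle U_{j-1},Q_{j+1},\dots,Q_n\rangle(w)&=-\langle Q_j,U_{j-1},Q_{j+1},\dots,Q_n\rangle(z^+)=\phi_{j-1}(z^+),\\
\langle Q_j,Q_{j+1},\dots,Q_n\rangle(w)&=\langle U_{j-1},Q_j,Q_{j+1},\dots,Q_n\rangle(z^-)=\phi_{j-1}(z^-).
\end{align*}
Adding the two lines gives $\phi_j(w)=\phi_{j-1}(z)$. Since $w$ represents $\partial_j[z]$, applying this for $j=1,\dots,n$ shows that $\phi=\tau\partial_n\cdots\partial_1$ on cycles.
\end{proof}

\section{The lattice complex}\label{sec:lattice}

In \S\S\ref{sec:lattice}--\ref{sec:steps} we take $k=\Z$ and $R=\Z[t_1^{\pm1},\dots,t_n^{\pm1}]$. Let $V:=\R^n$, and let $\cP$ be the ring of polynomials on $V$ which take integer values on $L$. For any basis $\ell_1,\dots,\ell_n$ of the dual lattice $L^*$, the products $\prod_i\binom{\ell_i}{d_i}$ form a $\Z$-basis of $\cP$. The lattice acts on $\cP$ by $(bF)(v):=F(v-b)$.

Let $C_m$ be the group of oriented simplicial $m$-chains of the full simplex with vertex set $L$. It is generated by symbols $[x^0,\dots,x^m]$ which are alternating in the $x^i\in L$. Define the \emph{lattice complex} as the coinvariants
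\[
\cC_\bullet:=(C_\bullet\otimes\cP)_L,
\]
so that $(s+b)\otimes bF=s\otimes F$ for a simplex $s$ and $b\in L$.

\begin{lemma}\label{lem:homology}
The groups $\cC_m$ are torsion-free. We have $H_m(\cC)=0$ for $m\ne n$, and $H_n(\cC)\cong\Z$.
\end{lemma}

\begin{proof}
No non-zero translation preserves a non-empty finite set. Hence $C_\bullet$ is a free $\Z[L]$-resolution of $\Z$, each $\cC_m$ is a sum of copies of $\cP$, and $H_\bullet(\cC)=H_\bullet(L,\cP)$. The Koszul complex computing this group homology is the $n$-th tensor power of the complex for $n=1$. That complex is the difference operator on integer-valued polynomials in one variable, which is split surjective with kernel $\Z$.
\end{proof}

Give $x\in L$ the \emph{colour} $\max\{i:x_i\ge0\}$, or the colour $0$ if all coordinates are negative. Thus $Q_i$ is the projector onto the points of colour $i$. For $s=[x^0,\dots,x^n]$ let $\varepsilon(s)$ be the sign of the sequence of colours if this is a permutation of $0,\dots,n$, and $0$ otherwise. Define two functionals on $\cC_n$ by
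\[
e(s\otimes F):=\sum_{b\in L}\varepsilon(s+b)F(-b)\in\Z,\qquad \iota(s\otimes F):=\int_sF\,\mathrm dv_1\cdots\mathrm dv_n\in\mathbf Q,
\]
where the integral is oriented. The sum is finite: if $\varepsilon(s+b)\neq0$, then each coordinate is negative at one vertex of $s+b$ and non-negative at another.

\begin{lemma}\label{lem:cycles}
The functionals $e$ and $\iota$ agree on cycles.
\end{lemma}

\begin{proof}
Both vanish on boundaries. For $\iota$ this is Stokes' theorem. For $e$ it holds because $\varepsilon$ is the pullback of the top cochain of the simplex on $\{0,\dots,n\}$. Let
\[
\square:=\sum_{\sigma\in\Sy_n}\sgn(\sigma)\,[0,\mathbf e_{\sigma(1)},\mathbf e_{\sigma(1)}+\mathbf e_{\sigma(2)},\dots,\mathbf e_1+\dots+\mathbf e_n]
\]
be the standard triangulation of the unit cube. Opposite faces of the cube are translates, so $\square\otimes1$ is a cycle, and $\iota(\square\otimes1)=1$. Only $b=(-1,\dots,-1)$ can contribute to $e(\square\otimes1)$. For this $b$, the $j$-th vertex of the simplex indexed by $\sigma$ has colour $\max(\sigma(1),\dots,\sigma(j))$. So only the identity contributes, and $e(\square\otimes1)=1$. Hence $\square\otimes1$ generates $H_n(\cC)\cong\Z$, and the claim follows.
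\end{proof}

Consider operators $X_i=t^{a_i}G_i(\theta)$ for $0\le i\le m$, where the $G_i$ are matrices of integer polynomials. If $\sum a_i\neq0$, put $\gamma(X_0,\dots,X_m):=0$. Otherwise pick $x^0\in L$ and let $x^{i+1}:=x^i-a_i$, so that $x^{m+1}=x^0$. Put
\[
\gamma(X_0,\dots,X_m):=[x^0,\dots,x^m]\otimes\tr\big(G_0(x^1-v)G_1(x^2-v)\cdots G_m(x^{m+1}-v)\big).
\]
This element of $\cC_m$ does not depend on $x^0$. We extend $\gamma$ multilinearly and antisymmetrize it in the manner of Loday and Quillen \cite{LQ}:
\[
\chi(X_0\wedge\dots\wedge X_m):=\sum_{\pi\in\Sy_m}\sgn(\pi)\,\gamma(X_0,X_{\pi(1)},\dots,X_{\pi(m)}).
\]

\begin{lemma}\label{lem:chi}
This defines maps $\chi:\ext^{m+1}\fa\to\cC_m$ with $\partial\chi=\chi\delta$. The polynomials occurring in $\chi(\ext^{m+1}\fa)$ have degree at most $m+1$. For $m=n$ we have $\phi=e\circ\chi$.
\end{lemma}

\begin{proof}
Rotating the arguments of $\gamma$ by one step multiplies it by $(-1)^m$. So $(m+1)\chi$ is the full antisymmetrization of $\gamma$, and $\chi$ is alternating because $\cC_m$ is torsion-free. Since $X_0X_1=t^{a_0+a_1}G_0(\theta+a_1)G_1(\theta)$, the term of $\partial\gamma(X_0,\dots,X_m)$ which omits $x^1$ is $-\gamma(X_0X_1,X_2,\dots,X_m)$. The other terms arise from this one by rotation. Therefore
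\[
\partial\chi(X_0\wedge\dots\wedge X_m)=-\sum_{\pi\in\Sy_{m+1}}\sgn(\pi)\,\gamma(X_{\pi(0)}X_{\pi(1)},X_{\pi(2)},\dots,X_{\pi(m)}),
\]
and this equals $\chi\delta(X_0\wedge\dots\wedge X_m)$. The degree bound holds because $\deg G_i\le1$ for elements of $\fa$.

Finally, rotate each trace in the definition of $\phi$ so that $X_0$ comes first. The two signs of the rotation cancel, and we obtain
\[
\phi(X_0\wedge\dots\wedge X_n)=\sum_{\pi\in\Sy_n}\sum_{\sigma\in\Sy_{n+1}}\sgn(\pi)\sgn(\sigma)\,\tau\big(Q_{\sigma(0)}X_0Q_{\sigma(1)}X_{\pi(1)}\cdots Q_{\sigma(n)}X_{\pi(n)}\big).
\]
Written out in matrix entries, the signed sum over $\sigma$ is $e(\gamma(X_0,X_{\pi(1)},\dots,X_{\pi(n)}))$.
\end{proof}

\section{The lattice complex II: the Todd class}\label{sec:todd}

Put $w_1:=-1/2$ and $w_l:=-B_l/l!$ for $l\ge2$, where the $B_l$ are the Bernoulli numbers. Logarithmic differentiation shows that
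\begin{equation}\label{eq:w}
\log\frac{x}{e^x-1}=\sum_{l\ge1}w_l\frac{x^l}{l}.
\end{equation}

\begin{proposition}\label{prop:todd}
We have $\iota\circ\chi=\phi_{\RR}$ on $\ext^{n+1}\fa$.
\end{proposition}

\begin{proof}
Take $X_i=t^{a_i}(u_i\cdot\theta+M_i)$ with $u_i\in\Z^n$ and $M_i\in M_r(\Z)$. We may assume $\sum a_i=0$, since otherwise both sides vanish. Write $D:=\det(a_1,\dots,a_n)$ and $\Gamma_{ij}:=u_i\cdot a_j$. The simplex of $\gamma(X_0,X_{\pi(1)},\dots,X_{\pi(n)})$ has oriented volume $\sgn(\pi)D/n!$. So $\iota\chi(X_0\wedge\dots\wedge X_n)$ is $D$ times the average of the polynomial weight, taken over $\pi$ and over the barycentric coordinates of a point $v$ of that simplex.

Choose $s_0,\dots,s_n\in\R/\Z$ independently and uniformly. Reading round the circle from $s_0$ gives a uniformly distributed order $s_0,s_{\pi(1)},\dots,s_{\pi(n)}$. The lengths of the $n+1$ arcs are uniformly distributed barycentric coordinates, independent of $\pi$. Let $x(s)$ be the function on the circle which equals the vertex $x^{j+1}$ on the arc starting at $s_{\pi(j)}$, where $\pi(0)=0$. The corresponding point of the simplex is $v=\int x(s)\,\mathrm ds$. Let $B$ be the periodic function with $B(s)=s-\frac12$ for $0\le s<1$. Then
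\[
x(s)-v=\sum_ja_jB(s-s_j),
\]
because both sides have mean zero, jump by $-a_j$ at $s_j$, and are locally constant elsewhere. The polynomial of $X_i$ is evaluated at the right-hand limit of this function at $s_i$. Hence
\[
\iota\chi(X_0\wedge\dots\wedge X_n)=D\int\tr\prod_i\Big(M_i+\sum_j\Gamma_{ij}B(s_i-s_j)\Big)\,\mathrm ds_0\cdots\mathrm ds_n,
\]
with the factors arranged in the cyclic order of the $s_i$.

Expand the product. A term is given by the set $I$ of those indices where $M_i$ is not chosen, together with a map $g:I\to\{0,\dots,n\}$ recording the choice of $j$. Suppose some $i\in I$ is not in the image of $g$. Then $s_i$ occurs only in the factor $B(s_i-s_{g(i)})$, and the integral vanishes. So only permutations $g$ of $I$ contribute.

For these the integral splits into a product. The variables outside $I$ yield the symmetrized trace $\operatorname{str}(M_j:j\notin I)$, that is, the average of the trace of the product over all orderings; it is $r$ if there are no such variables. A fixed point of $g$ yields $B(0)=w_1$. By the Fourier series of $B$, a cycle of length $l\ge2$ yields
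\[
\int B(s_1-s_2)\cdots B(s_l-s_1)\,\mathrm ds=\sum_{\nu\ne0}(-2\pi\sqrt{-1}\,\nu)^{-l}=w_l .
\]
Altogether,
\begin{equation}\label{eq:wheels}
\iota\chi(X_0\wedge\dots\wedge X_n)=D\sum_I\operatorname{str}(M_j:j\notin I)\sum_{g\in\Sy(I)}\ \prod_{i\in I}\Gamma_{i,g(i)}\prod_{\text{cycles }c\text{ of }g}w_{|c|}.
\end{equation}

The symmetrized trace is the coefficient of $\prod_{j\notin I}\lambda_j$ in $\tr\exp(\sum\lambda_jM_j)$. Let $J_i$ be the matrix $u_ia_i^{\mathsf t}$, and let $J:=\sum\lambda_iJ_i$. The trace of a product of distinct $J_i$ is the product of the $\Gamma_{ij}$ along the reversed cycle. So the sum over $g$ is the coefficient of $\prod_{i\in I}\lambda_i$ in $\exp\sum_lw_l\tr(J^l)/l$, which is $\det(J/(e^J-1))$ by eq.~\ref{eq:w}. Since $\Theta(X_i)=-t^{a_i}J_i$, the right side of eq.~\ref{eq:wheels} is $\phi_{\RR}(X_0\wedge\dots\wedge X_n)$.
\end{proof}

\section{Step functions and their denominators}\label{sec:steps}

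Call a rational power series $\sum c_lx^l$ \emph{tame} if $v_p(c_l)\ge-l/(p-1)$ for all $l$ and all primes $p$. The tame series with constant term $1$ form a group under multiplication. Since $v_p((l+1)!)\le l/(p-1)$, this group contains $e^x$, $x/(1-e^{-x})$ and $x/\log(1+x)$. In particular, $T_{n+1}\RR$ is an integral symmetric polynomial in the eigenvalues of $\Theta$ and of $M$. It is therefore an integral polynomial in their entries, as stated in the introduction.

A \emph{step function} on an affine subspace $H\subseteq V$ is a function with values in $\cP$ which is defined and locally constant away from a locally finite family of rational hyperplanes of $H$. We identify step functions that agree almost everywhere. Note that the values are polynomials on all of $V$.

If $H'\subset H$ is a co-oriented hyperplane, the \emph{jump} $\Delta_{H'}y$ is the value of $y$ on the positive side minus its value on the negative side. It is a step function on $H'$. A \emph{flag of length $q$} is a chain $V=H_0\supset H_1\supset\dots\supset H_q$ of rational affine subspaces, each a co-oriented hyperplane in the one before. The jump along the flag is $\Delta_{H_q}\cdots\Delta_{H_1}y$.

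A step function $y$ on $V$ is \emph{periodic} if $y(v+b)=b\,y(v)$ for all $b\in L$. The real function $v\mapsto y(v)(v)$ is then periodic in the usual sense, and we write $\int y$ for its integral over $V/L$.

\begin{definition}
A periodic step function has \emph{level $\le m$} if the following holds. Whenever its jump along a flag of length $q\ge1$ is non-zero, the subspace $H_q$ meets $L$ and all values of the jump have degree at most $m-q$.
\end{definition}

\begin{proposition}\label{prop:key}
If $y$ has level $\le m$, then $T_m\int y\in\Z$.
\end{proposition}

\begin{proof}
\textbf{(1) Model functions.} For $d\ge0$, let $h_d$ be the periodic step function on $\R$ whose value on $(j,j+1)$ is the polynomial $-\binom{u-j}{d+1}$ in the variable $u$. Its jump at $j$ is $\binom{u-j}{d}$. Let $\ell_1,\dots,\ell_q$ be part of a basis of $L^*$, and let $d_1+\dots+d_q\le m-q$. Put
\[
h:=h_{d_1}(\ell_1)\cdots h_{d_q}(\ell_q),\qquad W:=\{\ell_1=\dots=\ell_q=0\}.
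\]
A non-zero jump of $h$ arises by fixing some of the $\ell_i$, one after another, at integer values. Each such step lowers the degree by one. It follows that:
\begin{itemize}
\item $h$ has level $\le m$;
\item $h$ has no jumps of length $>q$, and its non-zero jumps of length $q$ end in translates $W+b$ with $b\in L$;
\item along flags ending in $W$, the jumps of $h$ are those of the step function $\mathbf 1_{\{\ell_1,\dots,\ell_q\ge0\}}\prod_i\binom{\ell_i}{d_i}$.
\end{itemize}
Moreover, $\int h=\pm\prod_i\int_0^1\binom u{d_i+1}\mathrm du$. The $i$-th factor is the coefficient of $x^{d_i+1}$ in $\int_0^1(1+x)^u\mathrm du=x/\log(1+x)$. This series is tame and $\sum(d_i+1)\le m$, so $T_m\int h\in\Z$.

\textbf{(2) Reduction to model functions.} We use induction on the largest length $q$ of a non-zero jump of $y$. If there are no jumps, then $y$ has a single value. This is a translation-invariant element of $\cP$, hence an integer.

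Suppose $q\ge1$. Fix a locally finite family $\mathcal H$ of rational hyperplanes away from which $y$ is locally constant. A flag with non-zero jump ends in an intersection of members of $\mathcal H$. By the level condition and periodicity, those of length $q$ end in the $L$-translates of finitely many rational linear subspaces $W$ of codimension $q$, each an intersection of members of $\mathcal H$.

Fix one such $W$. By the maximality of $q$, the jump of $y$ along any flag ending in $W$ is constant on $W$. By periodicity its value is invariant under $L\cap W$. So this value lies in the subgroup $\mathcal Q\subset\cP$ of polynomials of degree $\le m-q$ which factor through $V/W$. For any basis $\ell_1,\dots,\ell_q$ of $L^*\cap W^\perp$, the group $\mathcal Q$ is spanned by the products $\prod_{i\le q}\binom{\ell_i}{d_i}$ with $\sum d_i\le m-q$. These form part of a basis of $\cP$, so there is a $\Z$-linear projection $\mathrm{pr}:\cP\to\mathcal Q$. Along flags ending in $W$, the functions $y$ and $\mathrm{pr}\circ y$ have the same jumps.

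Choose a point of $W$ which lies only on those members of $\mathcal H$ that contain $W$. These members cut $V/W$ into finitely many strictly convex rational cones. Subdivide them into cones which are unimodular for the lattice $L/(L\cap W)$; this is always possible \cite[\S2.6]{Ful}. Near the chosen point we then have
\[
\mathrm{pr}\circ y=\sum_C\mathbf 1_C\,F_C,\qquad F_C\in\mathcal Q,
\]
where each $C$ is of the form $\{\ell_1,\dots,\ell_q\ge0\}$ for a basis of $L^*\cap W^\perp$ depending on $C$. Expand each $F_C$ in the binomial products for that basis. By (1), we obtain an integral combination $y_W$ of model functions belonging to $W$ which has the same jumps as $y$ along all flags ending in $W$. Here it suffices to compare the jumps at the chosen point, since they are constant on $W$.

The function $y-\sum_Wy_W$ has level $\le m$ and has no jumps of length $\ge q$. The induction hypothesis and (1) give the claim.
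\end{proof}

To apply this, we attach step functions to chains. Let $H$ be an oriented rational affine subspace of dimension $m$. For an $m$-simplex $s$, let $\mathbf 1_s^H$ be $\pm$ the indicator function of its convex hull if $s$ spans $H$, with the sign given by the orientation, and let it be $0$ otherwise. Define $y(c,H)$, linearly in $c\in\cC_m$, by
\[
y(s\otimes F,H):=\sum_{b\in L}\mathbf 1^H_{s+b}\cdot bF .
\]
For $c\in\cC_n$, the step function $y(c,V)$ is periodic and $\int y(c,V)=\iota(c)$.

\begin{lemma}\label{lem:level}
If $c\in\cC_n$ satisfies $\partial c=\chi(w)$ for some $w\in\ext^n\fa$, then $y(c,V)$ has level $\le n+1$.
\end{lemma}

\begin{proof}
For $c'\in\cC_m$ and $H$ of dimension $m$, let $c'_H$ be the part of $c'$ formed by the simplices whose edges are all parallel to $H$. For a hyperplane $H'\subset H$ we claim that
\begin{equation}\label{eq:jump}
\Delta_{H'}\,y(c',H)=\pm\,y(\partial c'_H,H'),
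\end{equation}
with a sign depending only on the orientations. We check this for one translate $s$ of a simplex parallel to $H$. If $s\not\subset H$, it contributes to neither side. If $s$ spans $H$, its indicator function jumps exactly along its facets. If $s\subset H$ does not span $H$, it contributes nothing on the left. It can contribute on the right only if $s\subset H'$, and then its oriented facets cancel almost everywhere. This proves the claim.

The edges of the simplex in $\gamma(X_0,\dots,X_m)$ span the same space as the weights of the $X_i$. Hence, for a Lie chain $w'$, we have $\chi(w')_H=\chi(w'_H)$, where $w'_H$ is the part of $w'$ in which every wedge factor has weight parallel to $H$.

Now take a flag $H_1\supset\dots\supset H_q$ in $V$. By eq.~\ref{eq:jump}, $\Delta_{H_1}y(c,V)=\pm y(\chi(w),H_1)$. By eq.~\ref{eq:jump} and Lemma~\ref{lem:chi},
\[
\Delta_{H_{i+1}}\,y(\chi(w'),H_i)=\pm\,y(\chi(\delta w'_{H_i}),H_{i+1})\qquad\text{for }w'\in\ext^{n+1-i}\fa .
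\]
So the jump along the flag is $y(\chi(w'),H_q)$ for some $w'\in\ext^{n+1-q}\fa$. It vanishes unless $H_q$ is spanned by lattice points, and its values have degree at most $n+1-q$ by Lemma~\ref{lem:chi}.
\end{proof}

\section{The integral Riemann--Roch formula}\label{sec:main}

\begin{proof}[Proof of Thm.~\ref{thm:main}(1)]
First let $R=\Z[t_1^{\pm1},\dots,t_n^{\pm1}]$. The complex $\ext^\bullet\fa$ consists of free abelian groups and is graded by total weight. Both $\phi$ and $\phi_{\RR}$ vanish outside weight zero. Let $Z$ be the group of cycles of weight zero in $\ext^n\fa$. It is a direct summand of the weight zero part, because the quotient embeds in a free abelian group and is therefore free.

For $w\in Z$, the chain $\chi(w)\in\cC_{n-1}$ is a cycle. By Lemma~\ref{lem:homology} we can write $\chi(w)=\partial c$. Put
\[
\beta(w):=T\big(e(c)-\iota(c)\big).
\]
By Lemma~\ref{lem:cycles} this does not depend on $c$, so $\beta$ is additive. It is integer-valued by Lemma~\ref{lem:level} and Prop.~\ref{prop:key}. Extend $\beta$ by zero on a complement of $Z$ in weight zero, and by zero in all other weights. If $z\in\ext^{n+1}\fa$ has weight zero and $w=\delta z$, we may take $c=\chi(z)$. Lemma~\ref{lem:chi} and Prop.~\ref{prop:todd} then give
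\begin{equation}\label{eq:main}
T\phi-\phi_{T\cdot\RR}=\beta\circ\delta .
\end{equation}

All three cochains in eq.~\ref{eq:main} are integer-valued. Extension of scalars therefore proves the claim for $R=k[t_1^{\pm1},\dots,t_n^{\pm1}]$.

Finally, let $R=k((t_1))\cdots((t_n))$, and write $X_a$ for the component of weight $a$ of $X\in\fa$. The sum
\[
\mathrm{pr}_0(X_0\wedge\dots\wedge X_m):=\sum_{a_0+\dots+a_m=0}(X_0)_{a_0}\wedge\dots\wedge(X_m)_{a_m}
\]
is finite. Indeed, the last coordinates of the $a_i$ are bounded below and add up to zero, so there are finitely many choices for them. For each choice the same argument applies to the preceding coordinate, and so on. Thus $\mathrm{pr}_0$ is a chain map to the complex for Laurent polynomials. The cochain $\phi_{T\cdot\RR}$ factors through it by definition. So does $\phi$, because a diagonal matrix entry of a product involves only components of total weight zero. Composing eq.~\ref{eq:main} with $\mathrm{pr}_0$ completes the proof. The last assertion of (1) holds because the primes dividing $T$ are those with $p\le n+2$.
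\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:main}(2)]
Suppose $T'(\phi-\phi_{\RR})=\beta'\circ\delta$ with $\beta'$ integer-valued.

Let $n=1$ and $z=t^{-1}\theta\wedge t\theta$. Then $\phi(z)=0$, $\phi_{\RR}(z)=-1/6$ and $\delta z=-2\theta$. Hence $T'/6=-2\beta'(\theta)$, so $T=12$ divides $T'$.

Let $n\ge2$. The cochain $T'\phi_{\RR}$ is integer-valued. So it suffices to find, for each prime $p\le n+2$, a chain on which $\phi_{\RR}$ has valuation $-\lfloor(n+1)/(p-1)\rfloor$. We use eq.~\ref{eq:wheels} with $a_i=\mathbf e_i$ for $i\geq1$ and $a_0=-\sum\mathbf e_i$. Then $D=1$, and every integer matrix $\Gamma$ with zero row sums comes from suitable $u_i$. Given a self-map $h$ of $\{0,\dots,n\}$, choose the $X_i$ as follows.
\begin{itemize}
\item If $h(i)=i$, take $u_i=0$ and $M_i=1$.
\item If $h(i)\ne i$, take $M_i=0$, $\Gamma_{ii}=-1$ and $\Gamma_{i,h(i)}=1$, with zeros elsewhere in row $i$.
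\end{itemize}
In eq.~\ref{eq:wheels} only the set $I=\{i:h(i)\ne i\}$ contributes, and only those permutations $g$ with $g(i)\in\{i,h(i)\}$ for all $i\in I$.

For odd $p$, let $h$ be a product of $\mu:=\lfloor(n+1)/(p-1)\rfloor$ disjoint cycles of length $p-1$. The value is $(w_{p-1}+2^{1-p})^\mu$. It has valuation $-\mu$, since $v_p(B_{p-1})=-1$ by the theorem of von Staudt and Clausen.

For $p=2$, let $h(0)=1$, $h(1)=2$, and $h(i)=0$ for $i\ge2$. The permutations that occur are the identity and one $3$-cycle. As $w_3=0$, the value is $2^{-n-1}$.
\end{proof}

\section{Application to Vector Fields}\label{sec:virasoro}

\begin{proof}[Proof of Thm.~\ref{thm:virasoro}]
Put $\epsilon_1:=-2$ and $\epsilon_2:=1$. The sums $\sum_l\epsilon_l\,l^j$ for $j=1,2,3$ are $0$, $2$ and $6$. Consider the chain
\[
z:=\sum_{l\in\{1,2\}^n}\epsilon_{l_1}\cdots\epsilon_{l_n}\;t^{-l}\theta_1\wedge t_1^{l_1}\theta_1\wedge t_2^{l_2}\theta_2\wedge\dots\wedge t_n^{l_n}\theta_n .
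\]
The last $n$ factors commute with one another, and
\[
[t^{-l}\theta_1,\,t_i^{l_i}\theta_i]=(1+\delta_{i1})\,l_i\,t^{-l+l_i\mathbf e_i}\theta_1 .
\]
The corresponding term of $\delta z$ depends on $l_i$ only through the factor $\epsilon_{l_i}l_i$. These factors add up to zero, so $z$ is a cycle.

Working over $\Z$, Thm.~\ref{thm:main} gives $\phi(z)=\phi_{\RR}(z)$. In the summand indexed by $l$, the determinant of the weights is $l_1\cdots l_n$. The constant parts of the matrices $\Theta$ are $\Theta_0=\mathbf e_1l^{\mathsf t}$ and $\Theta_i=-l_iE_{ii}$. So $\sum\lambda_i\Theta_i$ is triangular, with diagonal entries
\[
l_1(\lambda_0-\lambda_1),\ -l_2\lambda_2,\ \dots,\ -l_n\lambda_n .
\]
Since $x/(1-e^{-x})=1+x/2+x^2/12+\cdots$, the coefficient of $\lambda_0\cdots\lambda_n$ in its Todd class is $-\frac16l_1^2\prod_{i\ge2}(-l_i/2)$. Hence
\[
\phi(z)=\Big(-\frac16\sum_l\epsilon_l\,l^3\Big)\Big(-\frac12\sum_l\epsilon_l\,l^2\Big)^{n-1}=(-1)^n .
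\]
This identity persists under extension of scalars to any $k$, and for either choice of $R$.
\end{proof}

\begin{remark}
Let $k$ be a field of characteristic $0$ or $p>n+2$, and let $\rho:\gl_n\to\gl_r$ be a representation. The action of $\fw$ on tensor fields of type $\rho$ is the homomorphism $\fw\to\fa$, $X\mapsto X+\rho(\Theta(X))$. By Thm.~\ref{thm:main}, the pullback of $[\phi]$ is given by the polynomial $\RR(\Theta,\rho(\Theta))$. For $n=1$ and $\lambda$-densities this is $(6\lambda^2-6\lambda+1)\Theta^2/12$, which is Mumford's familiar coefficient.
\end{remark}

\section{Application to Multiloop Algebras}\label{sec:multiloop}

Let $k$ be a field of characteristic $0$ or $p>n+2$, and let $\rho:\mathfrak h\to\gl_r(k)$ be a representation of a Lie algebra. It induces a homomorphism $\mathfrak h\otimes R\to\fa$. The following describes the pullback of $[\phi]$ on all cycles.

\begin{corollary}
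The pullback of $[\phi]$ to $\mathfrak h\otimes R$ is represented by
\[
Y_0t^{a_0}\wedge\dots\wedge Y_nt^{a_n}\longmapsto\frac{\det(a_1,\dots,a_n)}{(n+1)!}\sum_{\pi\in\Sy_{n+1}}\tr\big(\rho(Y_{\pi(0)})\cdots\rho(Y_{\pi(n)})\big)
\]
for $\sum a_i=0$, and by zero in all other total weights. This class vanishes if and only if $\tr\rho(Y)^{n+1}=0$ for all $Y\in\mathfrak h$. If $\operatorname{char}k=0$, $\mathfrak h$ is finite-dimensional simple and $\rho=\operatorname{ad}$, it is non-zero if and only if $n$ is odd.
\end{corollary}

\begin{proof}
The formula is the case $\Theta=0$ of Thm.~\ref{thm:main}. If $\tr\rho(Y)^{n+1}$ vanishes for all $Y$, then so does the cocycle, by polarization. Conversely, the cocycle takes the value $\tr\rho(Y)^{n+1}$ on the cycle $Y(t_1\cdots t_n)^{-1}\wedge Yt_1\wedge\dots\wedge Yt_n$.

For the last claim we may extend scalars so that $\mathfrak h$ is split semisimple. Each $\operatorname{ad}Y$ is skew for the Killing form, so its odd powers have trace zero. If $Y$ is a coroot, then $\operatorname{ad}Y$ has integer eigenvalues, not all zero, so its even powers have positive trace.
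\end{proof}

\end{document}
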